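\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}{\mathop{\rm av}}
\newcommand{\e}{{\bf e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\bf On the limits of causal inversion in time-dependent density functional theory\\
(Comments on ``On the compatibility of causality and symmetry'')}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been argued that the density determines the potential causally in weak fields, and probably not in strong fields that change suddenly. We show that the inversion can indeed fail, but for a different reason. For two noninteracting fermions starting from a ground state on a torus, we construct different, arbitrarily weak, H\"older continuous potentials that produce the same nearly uniform density and the same current. The response function of the driven system then has no inverse, causal or otherwise. The example is sharp: it has every spatial regularity below one absolutely summable derivative, and at that regularity uniqueness holds, however strong or sudden the field.
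\end{abstract}

\noindent PACS number(s): 31.15.ee; 71.15.Mb\bigskip

Amusia and Shaginyan \cite{as}, commenting on \cite{hb}, asked whether the linear response relation
\beq\label{chi}
\delta\rho(x,t)=\int_0^t\!dt'\!\int dx'\,\chi(x,t;x',t')\,\delta v(x',t')
\eeq
can be solved causally for $\delta v$. For a perturbation with one fixed spatial profile they obtained a causal inverse from a Volterra equation. They regarded general profiles as a direct extension, and suggested that the inverse is probably lost in strong, suddenly changing fields.

Any inverse presupposes that the density determines the potential up to a function of time. Runge and Gross \cite{rg} showed this for smooth potentials analytic in time (see \cite{flls,rpl} for the hypotheses), and van Leeuwen \cite{vl} treated the linear response of a ground state. The strongest results known to us are those of Lauritsen, Lewin and Oldenburg \cite{llo1,llo2}. On the torus in dimension $d\le3$, with interactions, they prove that a sufficiently regular, strictly positive density is generated for a short time by a unique potential in $C^0_tH^2_x$. The question of how little regularity suffices is raised in \cite{llo1}. We know of no earlier example in which uniqueness fails for continuous scalar potentials and a density bounded away from zero.

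In this Comment we construct such an example and locate the threshold. We consider the Kohn--Sham system, that is, $N$ noninteracting spinless fermions, on the torus $(\mathbb R/\pi\mathbb Z)^d$. The vector of orbitals $\psi=(\phi_1,\dots,\phi_N)$ obeys
\beq\label{se}
i\psi_t=-\Delta\psi+v\psi,\qquad \rho=|\psi|^2,\qquad j=2\im\la\psi,\nabla\psi\ra .
\eeq
Here $\la a,b\ra=\bar a\cdot b$ is the pointwise product in $\mathbb C^N$, and the mean density is scaled to one. Put $[v]_\sigma=\sum_q(1+|q|)^\sigma|\hat v(q)|$, and consider the two conditions
\begin{align}
&\int_0^T[v(t)]_\sigma\,dt<\infty,\label{c1}\\
&\int_0^T\|\nabla\psi(t)\|_\infty^{2\sigma}\,dt<\infty.\label{c2}
\end{align}
In both, the threshold is $\sigma=1$.

\medskip\noindent{\bf (A)} {\it Let $N=2$, $d\ge1$ and $\delta>0$. There are $T>0$, a ground state of the free system, and real potentials $v,\tilde v$ on $[0,T]$, vanishing at $t=0$ and bounded by $\delta$, with the following properties.
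\begin{itemize}
\item The solutions $\psi,\tilde\psi$ starting from this state have the same density and current, and $|\rho-1|\le\delta$.
\item On no interval $[0,t]$ is $\tilde v-v$ a function of time alone. For the same $v$ there are infinitely many inequivalent such $\tilde v$.
\item For every $0<\sigma<1$, both potentials are H\"older continuous with exponent $\sigma$ in space and $\sigma/2$ in time, and (\ref{c1}), (\ref{c2}) hold for both solutions.
\item The response function $\chi$ of the system driven by $v$ annihilates a Lipschitz perturbation that is not a function of time alone.
\end{itemize}}

\noindent{\bf (B)} {\it Let $N$ and $d$ be arbitrary, and let $v,\tilde v\in L^1_tL^\infty_x$ be real. Suppose that $\psi,\tilde\psi$ are continuous in $(x,t)$, have the same initial value and the same strictly positive density on $[0,T]$, and satisfy (\ref{c2}) with $\sigma=1$. Then $\tilde v-v$ depends only on time. The continuity and (\ref{c2}) are automatic if $[\psi(0)]_1<\infty$ and both potentials satisfy (\ref{c1}) with $\sigma=1$.}

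\medskip
The main result is (A). Its proof uses infinitely many weak pulses accumulating at $t=0$. Each pulse amplifies a disturbance that is invisible in the density and passes it to a longer wavelength. Cascades of this kind go back to the examples of Pli\'s \cite{plis} and of Colombini, Jannelli and Spagnolo \cite{cjs} for linear Cauchy problems. The amplification is a four-wave resonance like Suhl's spin-wave instability \cite{suhl}, and we use a parallel frame as in \cite{has,csu}.

It suffices to work on a ring with antiperiodic orbitals, whose nondegenerate ground state is
\[
\psi_0=(e^{ix},e^{-ix})/\sqrt2 .
\]
Indeed, the Galilean transformation $\psi\mapsto e^{i(x-t)}\psi(x-2t,t)$, $v\mapsto v(x-2t,t)$ preserves all the properties in (A). It turns $\psi_0$ into $(e^{2ix},1)/\sqrt2$, which is a ground state on the periodic torus in every dimension. We also write $v=u-1$, so that $\psi_0$ is stationary when $u=0$. The constant is removed at the end.

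Define
\beq\label{scales}
\kappa_n=e^{\sqrt n},\qquad t_n=\sum_{i>n}\kappa_i^{-2},\qquad m_n=4\cdot3^{n-1},\qquad p_n=3m_n+2 .
\eeq
The $n$th pulse occupies $I_n=[t_n,t_{n-1}]$, where $n>n_0$, and $T=t_{n_0}$. Within $I_n$ we drop the index on $\kappa$ and $m$, and put
\[
k=3m+4,\qquad l=m,\qquad \beta(t)=\kappa B\big(\kappa^2(t-t_n)\big).
\]
Here $B\in C_c^\infty(0,1)$ is real and $\int B^2=\int\beta^2dt=r$. Note that $p_{n-1}=m+2$. The number $r$ is fixed below, and $n_0$ is then taken large. The letter $C$ denotes constants independent of $r$ and $n$, while $K$ and the constants in $O(\cdot)$ may depend on $r$. We write $X\lesssim Y$ for $|X|\le K\kappa^CY$. For large $n$, any such factor $K\kappa^C$ is smaller than any fixed positive power of $m$. Finally, $\|\cdot\|$ is the $L^2$ norm for the normalized measure on the ring.

We first build the pulse so that it returns the system exactly to $\psi_0$. Take $u$ even and $\pi/2$-periodic, and
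\[
\psi=\big(e^{ix}f(x,t),\,e^{-ix}f(-x,t)\big)/\sqrt2 .
\]
Then eq.~(\ref{se}) becomes
\beq\label{feq}
if_t=-f_{xx}-2if_x+uf,\qquad f(t_n)=1 .
\eeq
The mode $e^{iqx}$, $q\in4\mathbb Z$, has free frequency $\omega_q=q^2+2q$. Put $\Omega_q=\omega_{-q}=q^2-2q$. The norm $\|f\|_*=\sum_qe^{|q|/m}|\hat f(q)|$ is submultiplicative and is conserved by the free flow. Let
\beq\label{pump}
u_1=\sum_{q=k,l}\frac4q\cos qx\;\re\big(i\dot\beta e^{-i\Omega_qt}\big),\qquad
g=\sum_{q=k,l}\frac\beta q\,e^{-iqx-i\Omega_qt}.
\eeq
For each $q$, the potential $u_1$ contains four exponentials. One of them produces exactly the corresponding term of $g$ in first order. The other three are detuned by at least $q$, so one integration by parts in time shows that they contribute $\lesssim m^{-2}$ in the norm $\|\cdot\|_*$. The function $g$ vanishes at the end of $I_n$.

The remaining excitation is removed by the moment method of control theory (compare \cite{bl}). Let $\eta\in C_c^\infty(I_n)$ be a fixed real bump, rescaled to $I_n$, with $\int\eta\,dt=1$. For complex numbers $c=(c_q)$, $q\in4\mathbb Z\setminus\{0\}$, put
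\[
\eta_q=\!\!\prod_{\omega\in\{\omega_{-q},-\omega_q,-\omega_{-q}\}}\!\frac{i\partial_t-\omega}{\omega_q-\omega}\;\big(\eta e^{-i\omega_qt}\big),\qquad
u_c=\sum_q4\cos qx\;\re(ic_q\eta_q).
\]
All denominators have modulus at least $16$, so $\|u_c\|_*\lesssim\|c\|_*$. The integral $\int e^{i\omega t}\eta_q\,dt$ equals $1$ for $\omega=\omega_q$ and vanishes for the other three frequencies. Hence $-i\int e^{i\omega_qt}\hat u_c(q,t)\,dt=c_q$.

For $u=u_1+u_c$, the amplitudes $e^{i\omega_qt}\hat f(q,t)$ with $q\ne0$ at $t=t_{n-1}$ therefore equal $c+{\cal E}(c)$. Here $\cal E$ collects the detuned first-order terms and all higher terms of the Dyson series. On the ball $\|c\|_*\le1/m$ we have $\|u\|_*\lesssim1/m$. Thus $\|{\cal E}\|_*\lesssim m^{-2}$ there, and the Lipschitz constant of $\cal E$ is $\lesssim1/m$. The contraction principle gives $c$ with $c+{\cal E}(c)=0$ and $\|c\|_*\lesssim m^{-2}$. Conservation of the norm then gives $f(t_{n-1})=e^{i\vartheta}$ with $\vartheta\lesssim m^{-2}$, and adding $\vartheta\eta(t)$ to $u$ removes this phase.

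We have obtained a smooth pulse $u$, compactly supported in the interior of $I_n$, with $\psi(t_{n-1})=\psi(t_n)=\psi_0$ and
\beq\label{bg}
\|u\|_*\lesssim m^{-1},\qquad
\partial_t^a\partial_x^{a'}u\lesssim m^{2a+a'-1},\qquad
\|f-1-g\|_*\lesssim m^{-2}
\eeq
for any fixed $a,a'$. Joining the pulses defines $u$ and $\psi$ on $[0,T]$, with $u(0)=0$ and $\psi(0)=\psi_0$. On $I_n$, both $[u]_\sigma$ and the H\"older norm named in (A) are $\lesssim m^{\sigma-1}$, which is summable in $n$. Also $\rho-1\lesssim1/m$ and $|\psi_x|\le K\kappa$. The latter gives (\ref{c2}), since $\sum\kappa_n^{2\sigma-2}<\infty$. So $u$ and $\psi$ have the required size and regularity.

Next we derive an exact equation for a second solution with the same density and current. Put
\beq\label{frame}
\alpha=\frac{\la\psi,\psi_x\ra}\rho=\frac{\rho_x+ij}{2\rho},\qquad
\e=\frac{e^{i\gamma}}{\sqrt\rho}(-\bar\phi_2,\bar\phi_1),\qquad
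\zeta=\la\e,\psi_x\ra,
\eeq
where $\gamma$ is the primitive of $\im\alpha$ with zero spatial mean. The functions $\rho,\gamma,\zeta$ are even and $\alpha$ is odd. All four are $\pi$-periodic. We have $|\e|=1$ and $\la\e,\psi\ra=\la\e,\e_x\ra=0$. Differentiating these relations and using (\ref{se}) gives
\[
\psi_x=\alpha\psi+\zeta\e,\qquad \e_x=-\bar\zeta\psi/\rho,\qquad
\la\psi,\e_t\ra=i\,\overline{(\alpha\zeta+\zeta_x)},
\]
and consequently
\beq\label{eeq}
i\e_t+\e_{xx}=-2\bar\zeta_x\psi/\rho+b\,\e,\qquad b=i\la\e,\e_t\ra-|\zeta|^2/\rho .
\eeq
The function $b$ is real and even. The identity $\partial_x\la\e,\e_t\ra=2i\im\la\e_x,\e_t\ra$ gives its derivative. The explicit form of $\e$ gives $b=-\gamma_t+\re(\alpha_x+\alpha^2)-2|\zeta|^2/\rho-v$, and hence its spatial mean. Thus
\beq\label{b}
b_x=2\rho_x|\zeta|^2/\rho^2,\qquad \av b=\av\big(\re\alpha^2-2|\zeta|^2/\rho-v\big).
\eeq

Let $z(x,t)$ be an odd, $\pi$-periodic complex function. Define $R=\rho+|z|^2$ and
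\beq\label{mu}
\mu=\frac{\alpha|z|^2+z\bar\zeta-\bar z(\zeta+z_x)}R,\qquad
\lambda=\sqrt{\rho/R}\,e^{i\theta},\qquad \tilde\psi=\lambda(\psi+z\e),
\eeq
where $\theta$ is the mean-zero primitive of the odd function $\im\mu$. Then $\lambda_x=\mu\lambda$. For $\varphi=\psi+z\e$ we have
\[
\varphi_x=(\alpha-z\bar\zeta/\rho)\psi+(\zeta+z_x)\e,\qquad
\mu+\la\varphi,\varphi_x\ra/R=\alpha .
\]
It follows that $\tilde\psi$ has the same density and current as $\psi$, for every $z$. With ${\cal S}=i\partial_t+\partial_x^2-v$, eq.~(\ref{eeq}) gives
\[
{\cal S}\varphi+2\mu\varphi_x=h\psi+\big[{\cal S}z+bz+2\mu(\zeta+z_x)\big]\e,
\]
where $h=-2(z\bar\zeta)_x/\rho+2\mu(\alpha-z\bar\zeta/\rho)$. Suppose now that
\beq\label{z}
iz_t+z_{xx}=(v-b+h)z-2\mu(\zeta+z_x).
\eeq
Then the square bracket equals $hz$, and ${\cal S}\tilde\psi=w\tilde\psi$ with
\beq\label{w}
w=h+i\lambda_t/\lambda+\mu_x+\mu^2 .
\eeq
This $w$ is real, because $2\rho\im w=\rho_t+j_x=0$. Every solution of (\ref{z}) thus yields a real potential $v+w$ that generates the same density and current.

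Eq.~(\ref{z}) preserves oddness. Its right side has the form
\beq\label{lin}
Uz+W\bar z+{\cal N},\qquad U=v-b-2|\zeta|^2/\rho,\qquad W=2\zeta^2/\rho,
\eeq
with $U$ real. The remainder $\cal N$ is a smooth function of $x,t,z,\bar z,z_x$ that vanishes to second order at $z=z_x=0$. It does not contain $\bar z_x$, and direct differentiation gives
\beq\label{Nq}
\partial{\cal N}/\partial z_x=-4\mu .
\eeq
By (\ref{bg}), the coefficients $\rho^{\pm1},\alpha,\zeta,b,v,\psi,\e$ and their derivatives up to order ten are bounded by $m^C$ on $I_n$. Each term of $\cal N$ has an undifferentiated factor $z$ or $\bar z$. Hence $\|{\cal N}\|\le m^C\|z\|_{H^5}\|z\|$ whenever $\|z\|_{H^5}\le1$.

We now compute $U$ and $W$ during a pulse. Put
\[
\xi=\beta\sum_{q=k,l}\cos qx\,e^{-i\Omega_qt},\qquad
\alpha_0=-\beta\sum_{q=k,l}\sin qx\,e^{-i\Omega_qt}.
\]
Inserting (\ref{bg}) into (\ref{frame}) shows that $\alpha-\alpha_0$, $\gamma$ and $\zeta-i(\xi-1)$ are all $\lesssim1/m$. By (\ref{b}), $b_x$ equals $4|\xi-1|^2\re\alpha_0$ up to an error $\lesssim1/m$. This is an odd trigonometric polynomial with wave numbers $ak+a'l$, $|a|+|a'|\le3$. Each nonzero one has modulus at least $m-12$. Integrating in $x$, we get $b-\av b\lesssim1/m$. Therefore $U=U_0+O(\kappa)$ and $W=W_0+O(\kappa)$, where
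\beq\label{U0}
\begin{split}
U_0&=-\beta^2\Big[\sum_{q=k,l}\big(\cos2qx+\tfrac12\cos2\Omega_qt\big)
+4\cos kx\cos lx\cos(\Omega_k-\Omega_l)t\Big],\\
W_0&=-2\xi^2 .
\end{split}
\eeq

Write $z=\sum_{p\in2\mathbb Z}y_p(t)e^{ipx-ip^2t}$. A term $e^{iQx-i\Omega t}$ of $U_0$ couples $y_p$ into the equation for $y_{p+Q}$. The coupling carries the phase $e^{iDt}$, with $D=Q(2p+Q)-\Omega$. A term $e^{iQx-i\Omega t}$ of $W_0$ couples $\bar y_p$ into the equation for $y_{Q-p}$, with $D=2q^2+Q^2/2-\Omega$ and $q=p-Q/2$. Since $k,l\in4\mathbb Z$, this $q$ is even. The complete list of terms follows; rows 1, 2, 5 and 6 also occur with $l$ in place of $k$.
\[
\begin{array}{c|c|c|c}
&|Q|&\Omega&D\\ \hline
U_0&0&\pm2\Omega_k&\mp2\Omega_k\\
U_0&2k&0&Q(2p+Q)\\
U_0&k-l&\pm(k-l)(k+l-2)&\in(k-l)(4\mathbb Z+2)\\
U_0&k+l&\pm(k-l)(k+l-2)&\in4(k+l)\mathbb Z\pm2(k-l)\\
W_0&0&2\Omega_k&2[q^2-(k-1)^2+1]\\
W_0&2k&2\Omega_k&2q^2+4k\\
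W_0&k-l&\Omega_k+\Omega_l&2[q^2-(2m+1)^2+1]\\
W_0&k+l&\Omega_k+\Omega_l&2(q^2-m^2)
\end{array}
\]
In every case either $|D|\ge m$ or $D=0$. The resonances $D=0$ occur only in row 2, for $|p|\in\{k,l\}$, and in row 8, for $q=\pm m$. Those of row 2 give $i\dot y_p=-\frac12\beta^2y_{-p}$, which preserves $|y_p|^2+|y_{-p}|^2$. Those of row 8 give
\[
i\dot y_p=-\beta^2\bar y_{p'},\qquad i\dot y_{p'}=-\beta^2\bar y_p,\qquad (p,p')=\pm(p_n,p_{n-1}).
\]
Let ${\cal M}_n$ be the flow of the resonant terms across $I_n$. On these last modes it acts by
\beq\label{boost}
y_p\mapsto y_p\cosh r+i\bar y_{p'}\sinh r,\qquad
y_{p'}\mapsto y_{p'}\cosh r+i\bar y_p\sinh r .
\eeq
It preserves the norm of every other pair of modes $\pm p$.

To estimate the other terms, suppose that $\|z\|_{H^5}\le m^{-C_0}$, with $C_0$ large enough that $\|{\cal N}\|\le\|z\|$. In $\ell^2$ we then have
\[
\dot y={\cal A}y+{\cal B}y+O(\kappa\|y\|),
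\]
where $\cal A$ contains the resonant couplings and $\cal B$ the others. Both are real-linear operators of norm at most $K\kappa^2$. Since $|I_n|=\kappa^{-2}$, Gronwall's inequality gives $\|y(t)\|\le K\|y(t_n)\|$.

The operator $\cal B$ is a sum of a fixed number of terms. Each is $\beta^2$ times a shift, or a conjugated reflection, composed with a multiplier $e^{iDt}$ restricted to $|D|\ge m$. Integration by parts shows that ${\cal G}(t)=\int_{t_n}^t{\cal B}$ has norm at most $K\kappa^2/m$. Consequently
\[
\int_{t_n}^t{\cal B}y={\cal G}y-\int_{t_n}^t{\cal G}\dot y=O(\kappa^2/m)\,\|y(t_n)\| .
\]
A second use of Gronwall's inequality yields, with a constant $K_1=K_1(r)$,
\beq\label{stage}
\|y(t_{n-1})-{\cal M}_ny(t_n)\|\le K_1\kappa_n^{-1}\|y(t_n)\| .
\eeq

We must still show that the solution exists and remains small in $H^5$. Let $z_s=\partial_x^sz$, with $s\ge5$. By (\ref{Nq}),
\[
i\partial_tz_s+\partial_x^2z_s+4\mu\,\partial_xz_s=Uz_s+W\bar z_s+{\cal R}_s,
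\]
where ${\cal R}_s$ involves at most $s$ derivatives of $z$. The weight $\Gamma=(\rho/R)^2$ satisfies $\Gamma_x=4\Gamma\re\mu$. Hence the derivative of order $s+1$ drops out of the energy identity:
\beq\label{en}
\frac d{dt}\int\Gamma|z_s|^2=\int\big[\Gamma_t+4(\Gamma\im\mu)_x\big]|z_s|^2
+2\im\int\Gamma\bar z_s(W\bar z_s+{\cal R}_s).
\eeq
The Gagliardo--Nirenberg--Moser product estimates give $\|{\cal R}_s\|\le c_s\|z\|_{H^s}$, with $c_s$ depending only on $s$, $n$, $r$ and a bound for $\|z\|_{H^5}$.

For existence, add $\nu z_{xx}$ to $z_t$, with $0<\nu\le1$. The resulting semilinear parabolic equation has smooth local solutions. The right side of (\ref{en}) acquires the terms
\[
-2\nu\int\Gamma|z_{s+1}|^2+\nu\int\Gamma_{xx}|z_s|^2 .
\]
All Sobolev norms are therefore bounded uniformly in $\nu$, on a time interval controlled by the initial $H^5$ norm. Letting $\nu\to0$, compactness gives a smooth odd solution of (\ref{z}) for smooth odd data. It can be continued as long as its $H^5$ norm is bounded.

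For the size of that norm we take $s=5$ and $\|z\|_{H^5}\le1$. Each term of ${\cal R}_5$ has at most one factor of order five, and such a factor is always accompanied by another one that is bounded by $K\|z\|_{H^5}$. Hence
\[
\|{\cal R}_5\|\le m^C(\|z\|_{H^4}+\|z\|_{H^5}^2),\qquad
|\Gamma-1|+|\Gamma_t|+|(\Gamma\im\mu)_x|\le m^C\|z\|_{H^5}.
\]
The only remaining term in (\ref{en}) is $2\im\int W\bar z_5^2$. To cancel it, set
\[
E=\int\Gamma|z_5|^2+\re\int W\bar z_4^2 .
\]
The leading part $\partial_t\bar z_4=-i\bar z_6+\dots$ contributes $-2\im\int W\bar z_5^2$ after one integration by parts. Thus
\[
|\dot E|\le m^C\big(\|z\|_{H^4}\|z\|_{H^5}+\|z\|_{H^5}^3\big).
\]
Take $\|z\|_{H^5}^2=\|z\|^2+\|z_5\|^2$, and use $\|z\|_{H^4}\le C\|z\|^{1/5}\|z\|_{H^5}^{4/5}$. If $\|z\|_{H^5}\le m^{-C_0}$, with $C_0$ enlarged if necessary, then
\[
|\dot E|+\big|E-\|z\|_{H^5}^2\big|\le\tfrac1{10}\|z\|_{H^5}^2+m^C\|z\|^2 .
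\]
Integrating and using the $L^2$ bound found above, we obtain
\beq\label{H5}
\sup_{I_n}\|z\|_{H^5}\le2\|z(t_n)\|_{H^5}+m^{C_1}\|z(t_n)\|
\eeq
for some $C_1\ge5$. By continuity, every smooth odd datum with $\|z(t_n)\|_{H^5}\le m^{-C_0-C_1-1}$ thus gives a solution on all of $I_n$ satisfying (\ref{stage}) and (\ref{H5}). It is essential that $C_0$ and $C_1$ do not depend on $r$.

We can now run the cascade. Choose $r$ so that $\Lambda=\sinh r=3^{C_2}$, where $C_2$ is large compared with $C_0$, $C_1$ and the exponent $C$ in (\ref{wb}) below. For $0<\epsilon\le1$ and $M>n_0$, solve (\ref{z}) forward from
\[
z(t_M)=\sqrt2\,\epsilon\Lambda^{-M}\sin p_Mx .
\]
Let $a_n$ be the norm of the part of $z(t_n)$ with $|p|=p_n$, and $a_n'$ that of the part with $|p|<p_n$. We claim that, for $M\ge n\ge n_0$,
\beq\label{ind}
\begin{gathered}
\|z(t_n)\|\le2a_n,\qquad a_n'\le2K_1\kappa_n^{-1}a_n,\qquad
\|z(t_n)\|_{H^5}\le m_n^{C_1+1}a_n,\\
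\tfrac12\epsilon\Lambda^{-n}\le a_n\le2\epsilon\Lambda^{-n}.
\end{gathered}
\eeq
This holds for $n=M$. Suppose it holds down to some $n>n_0$. Since $\Lambda^{-n}=(4/3m_n)^{C_2}$, the datum $z(t_n)$ is small enough for (\ref{stage}) and (\ref{H5}). Together with (\ref{boost}) they give
\begin{gather*}
a_{n-1}=\Lambda a_n\big(1+O(\kappa_n^{-1})\big),\qquad
a_{n-1}'\le4K_1\kappa_n^{-1}a_n,\\
\|z(t_{n-1})\|\le\big(\sqrt{2\Lambda^2+4}+O(\kappa_n^{-1})\big)a_n,\qquad
\|z(t_{n-1})\|_{H^5}\le4\,(3m_{n-1})^{C_1+1}a_n .
\end{gather*}
For $\Lambda\ge3^{C_1+3}$ and large $n_0$, these imply the first line of (\ref{ind}) at $n-1$. The second line follows because $\sum\kappa_n^{-1}<\infty$: for large $n_0$, every product of consecutive factors $1+O(\kappa_n^{-1})$ lies in $[\frac12,2]$. The choice of $n_0$ is independent of $M$ and $\epsilon$.

Let $\tilde\psi^M$ and $w^M$ be the corresponding functions (\ref{mu}) and (\ref{w}) on $[t_M,T]$. Each time derivative of $z$ costs two space derivatives by (\ref{z}), and $\theta$ gains one over $\mu$. So on each $I_n$ with $n\le M$,
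\beq\label{wb}
\|\tilde\psi^M-\psi\|_{H^3}+\|w^M\|_{H^3}+\|w^M_t\|_{H^1}\le m_n^C\|z\|_{H^5}\le\epsilon/m_n .
\eeq
Also $\la\e,\tilde\psi^M\ra=\lambda z$ with $\frac12\le|\lambda|\le1$, so that
\beq\label{low}
\tfrac14\epsilon\Lambda^{-n}\le\|\la\e,\tilde\psi^M\ra(t_n)\|\le4\epsilon\Lambda^{-n}.
\eeq

Extend $w^M$ by zero to $t<t_M$ and let $M\to\infty$. By (\ref{wb}) and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a real Lipschitz function $w$. It vanishes at $t=0$, and $[w]_1$ is bounded. Let $\tilde\psi$ solve (\ref{se}) with the potential $\tilde v=v+w$ and initial value $\psi_0$. Since $\tilde\psi^M(t_M)\to\psi_0$, Duhamel's formula gives $\tilde\psi^M(t)\to\tilde\psi(t)$ in $L^2$ for each $t>0$. By (\ref{wb}), the convergence also holds in $C^1$.

Hence $\tilde\psi$ has the same density and current as $\psi$, and it inherits (\ref{c2}) and (\ref{low}). If $w$ depended only on time on some $[0,t]$, then $\tilde\psi$ would there be a phase multiple of $\psi$, contradicting (\ref{low}). Values of $\epsilon$ whose ratio exceeds $16$ give inequivalent potentials, again by (\ref{low}).

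Finally, $w/\epsilon$ is uniformly Lipschitz, so along a sequence $\epsilon\to0$ it converges uniformly to some $w_0$. By Duhamel's formula, $(\tilde\psi-\psi)/\epsilon$ converges in $L^2$ to the first-order response $\delta\psi$ to $w_0$. Equality of the densities gives
\[
\chi w_0=2\re\la\psi,\delta\psi\ra=0 .
\]
By (\ref{low}), $\la\e,\delta\psi\ra(t_n)\ne0$, so $w_0$ is not a function of time alone. Adding the constant $1$ to $v$ and $\tilde v$, and taking $n_0$ large in terms of $\delta$, completes the proof of (A).

We turn to (B), which follows from a relative energy estimate. Related estimates appear in \cite{js} for Schr\"odinger maps and in \cite{llo2} for the present problem. Put $w=\tilde v-v$ and $S=\la\psi,\tilde\psi\ra$. By continuity, $S$ is close to $\rho$ for short times, so $S=|S|e^{i\theta}$ with $\theta$ single-valued. Define
\[
\psi'=e^{-i\theta}\tilde\psi,\qquad
Y=\la\psi'-\psi,\nabla\psi'+\nabla\psi\ra,\qquad
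F=\int|\psi'-\psi|^2=2\int(\rho-|S|).
\]
From (\ref{se}), $S_t=i\nabla\cdot J-iwS$, where $J=\la\psi,\nabla\tilde\psi\ra-\la\nabla\psi,\tilde\psi\ra$. Since $|\psi'|=|\psi|$ and $\la\psi,\psi'\ra$ is real,
\[
\re Y=-\re(e^{-i\theta}J),\qquad \im Y=\tfrac12(\tilde j-j)-\rho\nabla\theta .
\]
The first identity gives $\dot F=-2\int\nabla\theta\cdot\re Y$. The chain rule used here is justified by mollifying in $x$, because $S$ is continuous and nonzero, while $\nabla S$ and $J$ lie in $L^2_{t,x}$.

The continuity equation gives $\nabla\cdot(\tilde j-j)=0$. Multiplying the second identity by $\nabla\theta$ and integrating therefore yields $\int\rho|\nabla\theta|^2\le\int|Y|^2/\rho$. Using also $|\nabla\theta|\le|\nabla S|/|S|$ to bound $\nabla\psi'$, we find
\beq\label{gr}
\dot F\le2\int|Y|^2/\rho\le c\,\big(\|\nabla\psi\|_\infty^2+\|\nabla\tilde\psi\|_\infty^2\big)F,
\eeq
where $c$ depends only on the upper and lower bounds of $\rho$. As $F(0)=0$, Gronwall's inequality gives $F=0$. Then $Y=0$ and $\nabla\theta=0$. Thus $\tilde\psi=e^{i\theta(t)}\psi$ and $w=-\dot\theta(t)$. Removing the phase and repeating the argument covers $[0,T]$.

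For the last sentence of (B), the norm $[\,\cdot\,]_1$ is submultiplicative and is conserved by the free flow. The Dyson series therefore converges in this norm under (\ref{c1}) with $\sigma=1$. This gives continuity of $\psi$ and $\tilde\psi$ and bounds their gradients, which completes the proof of (B).

To conclude, neither the strength nor the suddenness of the field decides whether the Kohn--Sham system can be inverted. Applied on each interval $[0,t]$, statement (B) shows that the potential is a causal functional of the density for fields of any size, with arbitrary jumps in time, as long as (\ref{c1}) holds with $\sigma=1$ and the density stays positive. Statement (A) shows that this fails for every $\sigma<1$, already for arbitrarily weak continuous fields. The driven system then has no retarded, advanced or symmetric inverse of $\chi$, even modulo functions of time. This is compatible with the single-profile calculation of \cite{as}, since the null perturbation is not restricted to one spatial profile. It is also compatible with \cite{llo2}, whose potentials and densities are smoother. Our potentials do lie in $C^0_tH^\sigma_x$ for all $\sigma<1$, so the Runge--Gross theorem is false in these spaces even for densities bounded below.

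The result has three limitations. The kinetic energy in our example is finite at each time but unbounded as $t\to0$. We have not constructed an example with Coulomb interaction. Finally, the threshold is sharp in the scales (\ref{c1}) and (\ref{c2}), whereas in the H\"older scale on the ring we obtain failure below exponent $1$ and, by Bernstein's theorem, uniqueness above exponent $3/2$. The H\"older exponents between these values are not decided here.

\end{document}
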